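\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{facts}[thm]{Facts}
\newtheorem{notation}[thm]{Notation}
\newtheorem{notation-assumptions}[thm]{Notation-Assumptions}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Limits of Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermitian symmetric spaces, deformation rigidity, Moishezon manifolds, rational curves of minimal degree}
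\subjclass{Primary 32G05, Secondary 14M15, 14J45}

\maketitle
\tableofcontents

\section{Introduction}

We study compact complex manifolds $X$ which occur as smooth limits of an irreducible Hermitian symmetric space $S$ of compact type. No K\"ahler assumption is made. Our main result, theorem~\ref{thm:semistable}, says that $X$ is biholomorphic to $S$ as soon as its tangent bundle is semistable. One proof covers all Grassmannians, quadrics, Lagrangian Grassmannians and spinor varieties, and the two exceptional spaces.

The question whether $X\cong S$ goes back to Kodaira and Spencer \cite{KS58}. Siu answered it for the projective space \cite{Siu89}, and Hwang for the quadric \cite{Hwa95}. Hwang and Mok answered it for all $S$ under the assumption that $X$ is K\"ahler \cite{HM98}. That assumption guarantees that a limit of lines is irreducible. The lines through a general point of $X$ then form a proper family, and the theory of minimal rational curves applies, including Kebekus' theorem that the tangent map is a finite morphism \cite[thm.~3.4]{Keb02}. On a non-K\"ahler limit, a line may a priori break off components of degree zero or less, and this theory is not available.

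Theorem~\ref{thm:euler} provides a way around the difficulty. Suppose that an Euler vector field of $S$ survives in the limit. We replace each line through its zero by its point at infinity. These points form a component of the fixed locus of a $\C^*$-action, so they vary in a smooth and proper family regardless of what happens to the lines. A determinant computation then shows that the tangent map extends to the whole of this family as a finite morphism. This suffices to prove $X\cong S$.

We give three applications. First, a count of degrees produces the Euler field whenever $T_X$ is semistable. Second, a limit different from $S$ has, at every one of its points, more than $\dim X$ independent vector fields with a double zero. Third, a single rational curve on which $T_X$ is a sum of line bundles of equal degree forces $X\cong S$.

These results fall short of a complete answer to the question. We do not prove that $T_X$ is always semistable, and limits with unstable tangent bundle are not excluded here.

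Limits of Euler fields are used in \cite{Siu89} and \cite{Hwa95}. The idea of obtaining an Euler field from a bound on the number of vector fields with a double zero is taken from \cite{HM05}, where $X$ is projective. For projective varieties with Euler actions, see \cite{FH20}. Comparing slopes along a filtration by order of vanishing is a familiar device; compare \cite{RC00}. The K\"ahler theorem of \cite{HM98} enters our proof, applied to a manifold of smaller dimension.

We work in the category of complex manifolds. If $V$ is a vector space, $\P(V)$ denotes the space of lines in $V$.

\section{Families with an Euler field}
\label{sec:euler}

This section contains the rigidity criterion on which the applications rest. We begin with the notation and with the properties of $S$ that will be used.

\begin{notation}
Let $S$ be an irreducible Hermitian symmetric space of compact type, of dimension $n\geq 2$. Identify $H^2(S,\Z)$ with $\Z$ by means of the ample generator, and set $r:=c_1(S)>0$. A \emph{line} is a curve of degree one. An \emph{Euler field at $x$} is a global holomorphic vector field which vanishes at the point $x$ and whose linear part there is the identity.
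\end{notation}

\begin{facts}
\label{facts}
The following is classical; see \cite{HM98} and \cite{Hwa01}. Fix $x\in S$.
\begin{enumerate}
\item The Lie algebra $\g:=H^0(S,T_S)$ is simple, and the fields which vanish at $x$ form a parabolic subalgebra. Those which vanish to order at least two form a space of dimension $n$. As $x$ varies, these spaces form a vector bundle isomorphic to $\Omega_S$.

\item Euler fields at $x$ exist. Each generates a $\C^*$-action, and there is an equivariant open embedding $T_xS\subset S$, the Harish-Chandra chart. In this chart $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_{-1}$ is the space of all constant fields, $\g_0$ consists of linear fields and $\g_1$ of quadratic fields.

\item The ample generator is very ample, so a line is determined by two of its points, or by a point and a tangent direction. The tangent directions of the lines through $x$ form a connected submanifold $\mc C\subset\P(T_xS)$ of dimension $p:=r-2$. With $q:=n-p-1$, every line $\ell$ satisfies
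$$
T_S|_\ell\cong\O(2)\oplus\O(1)^{\oplus p}\oplus\O^{\oplus q}.
$$

\item The manifold $\mc C$ is embedded by a complete linear system. It is either an irreducible Hermitian symmetric space or a Segre variety $\P_a\times\P_b$ with $a,b\geq1$. The Lie algebra of its stabilizer in $\GL(T_xS)$ is $\g_0$.
\end{enumerate}
\end{facts}

\begin{notation-assumptions}
\label{ass:family}
Let $\pi:\mc X\to\Delta$ be a proper holomorphic submersion onto a disc with coordinate $t$. Assume that $X_t:=\pi^{-1}(t)$ is biholomorphic to $S$ for all $t\neq0$. Write $X:=X_0$, and let $T_\pi$ be the relative tangent bundle. We shrink $\Delta$ whenever convenient.

The family is differentiably trivial, so that $H^2(X,\Z)=\Z$. The \emph{degree} of a divisor or of a coherent sheaf on $X$ is its first Chern class. In particular, $\deg T_X=r$.
\end{notation-assumptions}

\begin{thm}
\label{thm:euler}
Under the assumptions~\ref{ass:family}, suppose that there are a section $\sigma:\Delta\to\mc X$ and a vector field $E\in H^0(\mc X,T_\pi)$ such that $E|_{X_t}$ is an Euler field at $\sigma(t)$ for every $t\in\Delta$. Then $X$ is biholomorphic to $S$.
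\end{thm}

The proof takes up the rest of section~\ref{sec:euler}.

\subsection{Divisors and vector fields on the limit}

The two lemmas of this subsection use only the assumptions~\ref{ass:family}.

\begin{lem}
\label{lem:moishezon}
The manifold $X$ is Moishezon, and every non-zero effective divisor on $X$ has positive degree.
\end{lem}

\begin{proof}
Semicontinuity gives $h^0(X,-mK_X)\geq h^0(S,-mK_S)$ for all $m$. Hence $-K_X$ is big and $X$ is Moishezon. Choose a modification $\nu:\tilde X\to X$ with $\tilde X$ smooth and projective, and an ample class $A$ on $\tilde X$. The linear form $\gamma\mapsto\nu^*\gamma\cdot A^{n-1}$ on $H^2(X,\Z)=\Z$ is positive on all non-zero effective divisors. Since a positive multiple of $-K_X$ is such a divisor, the form is a positive multiple of the degree.
\end{proof}

\begin{lem}
\label{lem:fields}
The sheaf $\mc G:=\pi_*T_\pi$ is free. A basis $\xi_1,\dots,\xi_N$ restricts to a basis of $H^0(X_t,T_{X_t})$ for $t\neq0$, and to linearly independent fields on $X$.

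Furthermore, let $\Delta\times\C^n\subset\mc X$ be an open embedding over $\Delta$, and let $\xi$ be a section of $T_\pi$ on this open set. If $\xi|_{\{t\}\times\C^n}$ extends to $X_t$ for every $t\neq0$, then $\xi$ extends to $\mc X$.
\end{lem}

\begin{proof}
The sheaf $\mc G$ is coherent and torsion-free on a disc, hence free. Its formation commutes with base change over $\Delta\setminus\{0\}$, where $h^0(T_{X_t})$ is constant. A section of $T_\pi$ which vanishes on $X$ is divisible by $t$, so $\mc G/t\mc G\to H^0(X,T_X)$ is injective.

For the last claim, write $\xi=\sum f_i(t)\xi_i$ for $t\neq0$. By the identity theorem, the $\xi_i$ are linearly independent on $\{t\}\times\C^n$ for every $t$, including $t=0$. Near any point of $\Delta$, we may therefore compute the $f_i$ by evaluating suitable components at suitable points of $\C^n$ and inverting a holomorphic $N\times N$ matrix. Thus the $f_i$ extend holomorphically to $\Delta$, and $\sum f_i\xi_i$ is the extension.
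\end{proof}

\subsection{Extension of the tangent map}

From now on we work under the hypotheses of theorem~\ref{thm:euler}. The field $E$ is complete because $\pi$ is proper. The map $\exp(2\pi iE)$ is the identity on $X_t$ for $t\neq0$, and hence everywhere. So $E$ generates a $\C^*$-action on $\mc X$ over $\Delta$.

Recall that the action can be linearized near any fixed point, by averaging over the unit circle, with $t$ as one of the coordinates. Doing this at $\sigma(0)$ and spreading the chart out with the action, we obtain an open embedding
\begin{equation}
\label{eq:chart}
\Delta\times V\subset\mc X,\qquad V:=\C^n,
\end{equation}
in which $\C^*$ acts by scalar multiplication on $V$. For $t\neq0$, it differs from the Harish-Chandra chart by a linear map. Let $\mc C_t\subset\P(V)$, for $t\neq0$, be the manifold of tangent directions of lines through $\sigma(t)$.

By fact~\ref{facts}.(2) and lemma~\ref{lem:fields}, the constant field associated with $v\in V$ extends to a field $\partial_v\in H^0(\mc X,T_\pi)$. These fields commute and satisfy $[E,\partial_v]=-\partial_v$. Choose a basis $e_1,\dots,e_n$ of $V$ and set
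$$
\delta:=\partial_{e_1}\wedge\dots\wedge\partial_{e_n}\in H^0(\mc X,\det T_\pi).
$$
This section has no zero on $\Delta\times V$.

\begin{lem}
\label{lem:fixed}
There is a connected component $\mc F$ of the fixed locus of $\C^*$ on $\mc X$ with the following properties.
\begin{enumerate}
\item The map $\mc F\to\Delta$ is a proper submersion with connected fibers $F_t$.
\item The weights of $T_\pi$ along $\mc F$ are $-1$, $0$ and $1$, with multiplicities $1$, $p$ and $q$.
\item For $t\neq0$, the map $[v]\mapsto\lim_{s\to\infty}(t,sv)$ is an isomorphism $\mc C_t\to F_t$.
\end{enumerate}
\end{lem}

\begin{proof}
By linearization, the fixed locus is a closed submanifold on which $\pi$ is a submersion. It is therefore a differentiably trivial family over $\Delta$. Each connected component has connected fibers, and the weights are constant along it.

Let $t\neq0$. A line $\ell$ through $\sigma(t)$ is determined by its tangent direction, so it is invariant. All weights of $T_{X_t}$ at $\sigma(t)$ equal one. Splitting $T_{X_t}|_\ell$ equivariantly, we see from fact~\ref{facts}.(3) that the weights at the other fixed point of $\ell$ are those listed in (2). The map in (3) thus takes values in a fixed component of dimension $p$. It is holomorphic, and it is injective because two points determine a line. Hence it is an isomorphism onto that component.

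Since $b_2(X_t)=1$, the Bia{\l}ynicki-Birula decomposition \cite{BB73} of the projective manifold $X_t$ shows that only one fixed component has exactly one negative weight. The components found for the different $t\neq0$ therefore all lie in the same $\mc F$.
\end{proof}

Near a point of $F_0$, choose a coordinate polydisc $U\subset\mc X$ with coordinates
$$
t,\ u,\ y_1,\dots,y_p,\ z_1,\dots,z_q
\qquad\text{such that}\qquad
E=-u\frac{\partial}{\partial u}+\sum_j z_j\frac{\partial}{\partial z_j}.
$$
Then $\mc F\cap U=\{u=z=0\}$. A holomorphic function $g$ with $E(g)=-kg$, where $k\geq0$, is the product of $u^k$ and a power series in $t$, $y_i$ and $uz_j$. Because $[E,\partial_v]=-\partial_v$, this applies to the functions $\partial_v(u)$, $\partial_v(y_i)$ and $\partial_v(z_j)$, with $k=2$, $1$ and $0$ respectively. Consequently
\begin{equation}
\label{eq:local}
\partial_v=u^2\,c(v)\frac{\partial}{\partial u}
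+u\sum_i b_i(v)\frac{\partial}{\partial y_i}
+\sum_j a_j(v)\frac{\partial}{\partial z_j},
\end{equation}
where $M:=(c,b,a):V\to\C^n$ is a linear map whose entries are power series in $t$, $y_i$ and $uz_j$. Observe that $M$ is independent of $z$ on $\{u=0\}$, and independent of $u$ on $\{z=0\}$. Since $r=p+2$, we have
\begin{equation}
\label{eq:delta}
\delta=u^r\det M
\end{equation}
in the coordinate frame. The next lemma is the point where $b_2(X)=1$ takes the place of a K\"ahler class.

\begin{lem}
\label{lem:det}
The map $M$ is invertible at every point of $\mc F\cap U$. The zero divisor of $\delta|_X$ is $rD$, where $D$ is a prime divisor containing $F_0$, and $X\setminus D=\{0\}\times V$.
\end{lem}

\begin{proof}
First let $f\in F_t\cap U$ with $t\neq0$, and let $\ell$ be the line joining $\sigma(t)$ and $f$. Near $f$, it coincides with the $u$-axis through $f$. The section $\delta|_\ell$ of a line bundle of degree $r$ has no zero other than $f$, so it vanishes there to order exactly $r$. By \eqref{eq:delta}, we get $\det M(f)\neq0$.

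Now consider the central fiber. Let $D\subset X$ be the component of the zero divisor of $\delta|_X$ which contains $\{t=u=0\}$. By \eqref{eq:delta}, its multiplicity is at least $r$. The whole divisor has degree $r$, and each component has positive degree by lemma~\ref{lem:moishezon}. So the divisor equals $rD$, and $\det M$ does not vanish identically on $\{t=u=0\}$. As $M$ is independent of $z$ there, $\det M$ does not vanish identically on $F_0\cap U$.

The zero set of $\det M$ on the polydisc $\mc F\cap U$ is thus a proper analytic subset of the hypersurface $F_0\cap U$. It has codimension at least two, and is therefore empty.

Finally, the commuting fields $\partial_v$ define an action of the group $V$ on $X$ which preserves $\delta$. All orbits in $X\setminus D$ are open, and $\{0\}\times V$ is one of them. Since $X\setminus D$ is connected, there is no other.
\end{proof}

\begin{prop}
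\label{prop:tangent}
The isomorphisms $F_t\to\mc C_t$, for $t\neq0$, extend to a holomorphic map $\tau:\mc F\to\P(V)$. The restriction $\tau|_{F_0}$ is injective, and its image is not contained in a hyperplane.
\end{prop}

\begin{proof}
For $f\in\mc F\cap U$, let $\tau(f)$ be the line spanned by
$$
v_f:=M(f)^{-1}(1,0,\dots,0).
$$
At a point $(t,w)$ of the chart \eqref{eq:chart}, the field $E$ has the same value as $\partial_w$. Comparing with \eqref{eq:local}, we find
\begin{equation}
\label{eq:position}
w=M^{-1}\left(-\tfrac1u,\,0,\,z\right)
\end{equation}
at all points of $U\cap(\Delta\times V)$.

The section $\delta$ has no zero on the punctured $u$-axis through $f$. This axis lies in $\Delta\times V$, by lemma~\ref{lem:fixed} if $t\neq0$ and by lemma~\ref{lem:det} if $t=0$. On it, \eqref{eq:position} reads $w=-v_f/u$. Hence
$$
f=\lim_{s\to\infty}(t,sv_f).
$$
For $t\neq0$, this shows that $\tau$ is the inverse of the map in lemma~\ref{lem:fixed}.(3). The local definitions therefore agree on overlaps. Finitely many polydiscs $U$ cover $F_0$, and they cover $\mc F$ after shrinking $\Delta$. For $t=0$, the same formula shows that $\tau(f)$ determines $f$.

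Let $\lambda$ be a linear form on $V$ which vanishes on $\tau(F_0)$, and regard it as a function on $X\setminus D=\{0\}\times V$. Solving $E=\partial_w$ by Cramer's rule shows that this function is meromorphic on $X$. Near a point of $F_0$, equation~\eqref{eq:position} gives
$$
u\cdot\lambda(w)=\lambda\bigl(M^{-1}(-1,0,uz)\bigr).
$$
The right-hand side is holomorphic. On $\{t=u=0\}$ it takes the values $-\lambda(v_f)$ with $f\in F_0$, which are zero. So $\lambda$ has no pole near this point of $D$. As $D$ is irreducible, $\lambda$ is holomorphic on $X$ and hence constant. Thus $\lambda=0$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:euler}}

By proposition~\ref{prop:tangent}, the map $\mc F\to\Delta\times\P(V)$ is finite. So $\mc F\to\Delta$ is a smooth \emph{projective} family, with relatively ample bundle $H:=\tau^*\O(1)$.

\subsubsection{The limit of the varieties of lines}

We claim that $(F_0,H)\cong(\mc C,\O(1))$. There are two cases, according to fact~\ref{facts}.(4).

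Suppose that $\mc C$ is an irreducible Hermitian symmetric space. The main theorem of \cite{HM98} states that a smooth K\"ahler limit of such a space is biholomorphic to it. Hence $F_0\cong\mc C$. The bundle $H|_{F_0}$ is ample and has the same divisibility in $H^2=\Z$ as $H|_{F_t}$, so the polarizations agree.

Suppose that $\mc C=\P_a\times\P_b$. The lines in the two factors have $H$-degree one, so their limits in $F_0$ are irreducible and reduced rational curves. We obtain two unsplit covering families on $F_0$. Their numerical classes are independent, and their anticanonical degrees are $a+1$ and $b+1$. By the main theorem of \cite{Occ06}, a projective manifold of dimension $a+b$ with two such families is $\P_a\times\P_b$. The only ample bundle on this product which has degree one on two independent curve classes is $\O(1,1)$. This proves the claim.

In particular, $h^0(F_0,H)=n$. By proposition~\ref{prop:tangent}, the map $V^*\to H^0(F_0,H)$ is injective, and hence bijective. So $\tau|_{F_0}$ is an embedding, and its image $\mc C_0$ is projectively equivalent to $\mc C$.

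\subsubsection{End of proof}

The family $(\mc C_t)_{t\in\Delta}$ defines a holomorphic map from $\Delta$ into a single $\GL(V)$-orbit in the Hilbert scheme of $\P(V)$. Near $0$ this map lifts to $\GL(V)$. After a linear change of the chart \eqref{eq:chart}, holomorphic in $t$, we may thus assume that $\mc C_t=\mc C_0$ for all $t$.

For $t\neq0$, let $\g(t)$ be the algebra $H^0(X_t,T_{X_t})$, written as an algebra of polynomial vector fields on $V$. Any two of these algebras differ by an element of $\GL(V)$ which stabilizes $\mc C_0$. By fact~\ref{facts}.(4), the identity component of this stabilizer preserves each of them, so only finitely many algebras occur. By lemma~\ref{lem:fields}, $\g(t)$ depends continuously on $t\neq0$. It is therefore independent of $t$, and we call it $\g$.

By lemma~\ref{lem:fields}, every element of $\g$ extends from $\Delta\times V$ to $\mc X$. The simply connected group $G$ with Lie algebra $\g$ then acts on the compact manifold $X$. The orbit of $\sigma(0)$ is open, because $\g$ contains the constant fields. The stabilizer of $\sigma(0)$ has the parabolic Lie algebra of fact~\ref{facts}.(1), so it is the corresponding parabolic subgroup $P$. The orbit is thus compact as well as open, and $X=G/P\cong S$. \qed

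\begin{rem}
The theorem needs both the smoothness of $X$ and the irreducibility of $S$. The family of quadrics
$$
x_0x_1+x_2^2+\dots+x_n^2+t^2x_{n+1}^2=0
$$
carries the field $x_1\,\partial/\partial x_1-x_0\,\partial/\partial x_0$, which is an Euler field at $[1:0:\dots:0]$ on every fiber. Its central fiber is a cone. For $n=2$, the field lifts to a simultaneous resolution, in which $\P_1\times\P_1$ specializes to the second Hirzebruch surface.
\end{rem}

\section{Applications}

\subsection{Limits with semistable tangent bundle}

We formulate the applications for families over an arbitrary base.

\begin{notation-assumptions}
\label{ass:deformation}
Let $X$ be a fiber of a proper holomorphic submersion onto a connected complex manifold $B$, and assume that some fiber is biholomorphic to $S$. Define degrees by the identification $H^2(X,\Z)=\Z$ for which $\deg T_X=r$. The slope of a torsion-free sheaf $\mc E\neq0$ is $\mu(\mc E):=\deg\mc E/\rank\mc E$. The sheaf is \emph{semistable} if no non-zero coherent subsheaf has larger slope.
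\end{notation-assumptions}

\begin{rem}
\label{rem:disc}
Such an $X$ is the central fiber of a family as in~\ref{ass:family}. Indeed, $H^1(S,T_S)=0$ by \cite{Bot57}. The fibers with $H^1(T)\neq0$ therefore lie over a proper analytic subset $B'\subset B$. Over the connected manifold $B\setminus B'$ the family is locally trivial, so all fibers there are biholomorphic to $S$. It remains to choose a disc through the given point of $B$ which meets $B'$ at most in its center.
\end{rem}

We need to know that tensor products preserve semistability, even though $X$ need not be projective.

\begin{lem}
\label{lem:tensor}
If $T_X$ is semistable, then $\Sym^j\Omega_X\otimes T_X$ is semistable of slope $(1-j)\,r/n$ for all $j\geq0$.
\end{lem}

\begin{proof}
Let $\nu:\tilde X\to X$ be a modification with $\tilde X$ smooth and projective. The rule $\alpha(\Gamma):=\deg\nu_*\Gamma$ defines a linear form on numerical classes of divisors on $\tilde X$. By lemma~\ref{lem:moishezon}, it is non-negative on effective divisors, so $\alpha$ is a movable curve class. It vanishes on the $\nu$-exceptional divisors.

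The map $\nu$ is an isomorphism over the complement of a subset of codimension at least two. Hence push-forward and pull-back of subsheaves preserve rank and degree, and a vector bundle on $X$ is semistable if and only if its pull-back is $\alpha$-semistable. By \cite[thm.~4.2]{GKP16}, tensor products of bundles which are semistable with respect to a movable class are again semistable. The bundle in question is a direct summand of $\Omega_X^{\otimes j}\otimes T_X$.
\end{proof}

\begin{thm}
\label{thm:semistable}
Under the assumptions~\ref{ass:deformation}, the manifold $X$ is biholomorphic to $S$ if and only if $T_X$ is semistable.
\end{thm}

\begin{proof}
The bundle $T_S$ is semistable because $S$ is K\"ahler--Einstein. Conversely, assume that $T_X$ is semistable. By remark~\ref{rem:disc}, we may work in the setting~\ref{ass:family}.

Let $J^1(T_\pi)$ be the bundle of relative one-jets. It contains $\Omega_\pi\otimes T_\pi$, and hence the trivial line bundle spanned by the identity. With $\mc G$ as in lemma~\ref{lem:fields}, set
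$$
\mc A:=\ker\Bigl(\pi^*\mc G\longrightarrow J^1(T_\pi)\big/\O_{\mc X}\cdot\id\Bigr).
$$
Thus $\mc A$ assigns to a point those global vector fields which vanish there and have scalar linear part. Let $\chi:\mc A\to\O_{\mc X}$ be the map which records the scalar. By facts~\ref{facts}.(1) and (2), $\mc A$ is a subbundle away from $X$, and for $t\neq0$ there is an exact sequence
$$
0\to\Omega_{X_t}\to\mc A|_{X_t}\xrightarrow{\ \chi\ }\O_{X_t}\to0.
$$

The quotient $\pi^*\mc G/\mc A$ is torsion-free. Therefore $\mc A_0:=\mc A|_X$ is a subsheaf of the trivial bundle $(\mc G/t\mc G)\otimes\O_X$. For the same reason $\mc A$ is reflexive, and hence locally free outside a subset of codimension at least three in $\mc X$. It follows that $\det\mc A_0=(\det\mc A)|_X$, so that
\begin{equation}
\label{eq:degree}
\rank\mc A_0=n+1,\qquad\deg\mc A_0=-r.
\end{equation}

Suppose that $\chi$ vanishes on $\mc A_0$. Filter $\mc A_0$ by order of vanishing:
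$$
\mc A^j:=\ker\bigl(\mc A_0\to J^{j-1}(T_X)\bigr).
$$
Then $\mc A^2=\mc A_0$. Since $\mc G/t\mc G$ is a finite-dimensional space of vector fields on $X$, we have $\mc A^j=0$ for large $j$. The quotient $\mc A^j/\mc A^{j+1}$ embeds into $\Sym^j\Omega_X\otimes T_X$. By lemma~\ref{lem:tensor}, for $j\geq2$ it is zero or has slope at most $-r/n$. Adding up, we obtain
$$
\deg\mc A_0\leq-(n+1)\,\frac rn<-r,
$$
which contradicts \eqref{eq:degree}.

There are thus a point $x\in X$ and a local section $\eta$ of $\mc A$ near $x$ with $\chi(\eta)=1$. Write $\eta=\sum g_i\otimes\xi_i$, and choose a section $\sigma$ of $\pi$ through $x$. Then
$$
E:=\sum_i g_i(\sigma(t))\,\xi_i
$$
restricts to an Euler field at $\sigma(t)$ on every fiber. Theorem~\ref{thm:euler} gives $X\cong S$.
\end{proof}

\subsection{Vector fields with a double zero}

The next criterion can be tested at any single point of $X$.

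\begin{thm}
\label{thm:double}
Under the assumptions~\ref{ass:deformation}, suppose that there is a point $x\in X$, with ideal sheaf $\mathfrak m_x$, such that
$$
h^0(X,T_X\otimes\mathfrak m_x^2)\leq n.
$$
Then $X$ is biholomorphic to $S$.
\end{thm}

\begin{proof}
Work in the setting~\ref{ass:family}, and choose a section $\sigma$ through $x$. Let $\mc B\subset\mc G$ be the sheaf of fields which vanish along $\sigma$ and have scalar linear part there. By facts~\ref{facts}.(1) and (2), it has rank $n+1$. It is the kernel of a map to a locally free sheaf, so it is saturated. By lemma~\ref{lem:fields}, $\mc B/t\mc B$ is an $(n+1)$-dimensional space of vector fields on $X$.

By assumption, one of these fields has non-zero linear part at $x$. Lift it to a section of $\mc B$ and divide by the scalar, which is a unit near $t=0$. The resulting field satisfies the hypothesis of theorem~\ref{thm:euler}.
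\end{proof}

\subsection{Characterization by a single rational curve}

Semistability can in turn be read off from one rational curve. No properness is required of the family of its deformations.

\begin{thm}
\label{thm:curve}
Under the assumptions~\ref{ass:deformation}, suppose that there is a non-constant holomorphic map $f:\P_1\to X$ with $f^*T_X\cong\O(a)^{\oplus n}$ for some integer $a$. Then $X$ is biholomorphic to $S$.
\end{thm}

\begin{proof}
The differential of $f$ shows that $a\geq2$. Hence $f$ is unobstructed, and its small deformations cover an open subset of $X$. They have the same splitting type, because $\O(a)^{\oplus n}$ is rigid. The generator of $H^2(X,\Z)$ has degree $e=na/r>0$ on these curves.

Let $\mc E\subset T_X$ be a subsheaf of rank $k>0$. It defines a non-zero map $\det\mc E\to\bigwedge^kT_X$. Pull this map back by a deformation of $f$ whose image is not contained in its zero set. We obtain $e\cdot\deg\mc E\leq ka$, that is, $\mu(\mc E)\leq r/n$. So $T_X$ is semistable, and theorem~\ref{thm:semistable} applies.
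\end{proof}

\end{document}
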